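# Nonparametric classification with features missing not at random

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study binary classification when each feature may be missing with an unknown probability that depends on its own value. The features may be dependent, and the training set need not contain a complete case. Under this *self-masking* mechanism, neither the feature distribution nor the masking probabilities are identified in general. We show that the regression function is nevertheless identified if it is a sum of interactions of order at most $k$ and every set of $3k$ features is measured together in some record. In large dimension, $3k$ cannot be reduced. Under smoothness, density and margin conditions, the minimax excess risk is that of complete data, up to a logarithm of the sample size and a polynomial in the dimension, provided each such set is measured in a fixed proportion of the records. For ensembles of trees of depth $k$, a linear program learns from polynomially many records under any feature distribution. In contrast, exponentially many records can be necessary once masks may depend on other features.

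## 1. Introduction

A value is often missing because of what it would have been. High earners withhold their income, heavy smokers skip the question on smoking, and instruments fail at extreme readings. This mechanism is called self-masking or self-censoring (Brown, 1990; Mohan, Thoemmes and Pearl, 2018). It is the standard example of data missing not at random, and the standard obstruction to identification (Nabi, Bhattacharya and Shpitser, 2020).

Complete cases still have the correct regression function under self-masking (Little, 1992). However, their proportion is typically exponentially small in the number $d$ of features, and there may be none when the data come from sources that measured different variables.

Sell, Berrett and Cannings (2024) showed that an anova structure can make rate-optimal nonparametric classification possible without complete cases. Two aspects of their model limit this conclusion. First, their condition on the mechanism implies that the label is independent of the observation pattern, which usually fails when a relevant feature masks itself. Second, their anova terms are alternating sums of conditional expectations. With dependent features, even an additive regression function generally has nonzero terms of every order, and their rate then requires complete cases.

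This paper removes both limitations. We assume that $\eta(x):=\mathbb P(Y=1\mid X=x)$ is a sum of functions of at most $k$ features each. The features may be dependent, and each may mask itself according to an unknown function. There are four results.

Theorem 1 shows that $\eta$ is identified whenever each union of *three* interaction sets is measured in some record. Two sets suffice when data are missing completely at random, and we show that the third is necessary here. Theorem 2, our main statistical result, shows that self-masking does not change the minimax exponent of the excess risk, and costs at most a polynomial in $d$. Theorem 4 gives a polynomial-time classifier with no condition on the feature distribution. Theorem 5 shows that no such classifier exists if masks may depend on the other features.

The positive results rest on one identity (Lemma 3). We replace each unobserved interaction term by an unknown compensating function and require certain moments of the residual to vanish. These equations may have many wrong solutions for the compensating functions, but inclusion–exclusion cancels every such error.

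Earlier positive results on self-masking use further structure. Mohan, Thoemmes and Pearl (2018), Sportisse, Boyer and Josse (2020), Le Morvan et al. (2020) and Bhattacharyya et al. (2025) work in Gaussian models. Y. Li et al. (2023) allow dependent masks and identify the full law nonparametrically, using complete cases and a completeness condition. The idea that a target can be identified when the mechanism is not appears in W. Li, Miao and Tchetgen Tchetgen (2023), for the mean of one incomplete outcome with a shadow variable.

For data missing completely at random, moment corrections are used in linear regression by Loh and Wainwright (2012) and Risebrow and Berrett (2026), in logistic regression by Ray Choudhury et al. (2026), and for halfspaces by Kou, Wang and Meka (2026). In the realisable contamination model of Ma et al. (2024), Caramanis, Kalavasis and Kouridakis (2026) show that accurate linear regression needs exponentially many records. We know of no earlier minimax rate for classification under general self-masking without complete cases.

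We write $[d]=\{1,\dots,d\}$ and $x_S=(x_j)_{j\in S}$. For the masks $M_j$, the probabilities $\pi_j$ and the weights $w_j$ below, a set subscript denotes a product instead. For example, $\pi_S(x)=\prod_{j\in S}\pi_j(x_j)$. Lebesgue measure on $[0,1]^d$ is denoted by $\mathcal L_d$.

## 2. Statistical setting and minimax results

Let $Q$ be the distribution of a triple $(X,Y,M)$ in $\mathbb R^d\times\{0,1\}\times\{0,1\}^d$, and let $\mu$ be the law of $X$. The training triples $(X_i,Y_i,M_i)$, $i\in[n]$, are independent with law $Q$.

Record $i$ comes from a source that *measures* a known, deterministic set $W_i\subseteq[d]$. A measured feature is seen only if it is not masked. Thus the data $D_n$ consist of
$$O_i:=\{j\in W_i:M_{ij}=1\},\qquad (X_{ij})_{j\in O_i},\qquad Y_i,\qquad i\in[n].$$
The test point is fully observed and has law $\mu$. With $C^{\rm Bayes}:=\mathbb 1_{\{\eta\ge1/2\}}$, the excess risk of a data-dependent classifier $\hat C$ is
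$$\mathcal E_Q(\hat C):=\int \mathbb 1_{\{\hat C(x)\ne C^{\rm Bayes}(x)\}}\,|2\eta(x)-1|\,d\mu(x).$$

**Definition 1.** The distribution $Q$ is *self-masking* if, given $(X,Y)$, the variables $M_1,\dots,M_d$ are independent and
$$\mathbb P(M_j=1\mid X,Y)=\pi_j(X_j)$$
for Borel functions $\pi_j$ that are bounded away from zero.

**Example 1.** Let $X$ be uniform on $[0,1]^d$, with $\eta(x)=x_1$ and $\pi_1(x_1)=(1+x_1)/2$. Then $\mathbb P(Y=1\mid M_1=1)=5/9\ne\mathbb P(Y=1)$. This distribution lies outside the model of Sell, Berrett and Cannings (2024).

**Example 2.** Let $\eta(x)=\sum_jg_j(x_j)$ on $[0,1]^d$. Choose $u\neq0$ with $|u|\le1/2$ and $\int u=\int ug_1=0$. The uniform distribution with $\pi_1=(1+u)/2$ gives the same data as the density $1+u(x_1)$ with $\pi_1=1/2$, even if every $W_i=[d]$. So neither $\mu$ nor $\pi_1$ is identified.

Our structural assumption is the usual hierarchical interaction model (Stone, 1994; Huang, 1998).

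**Definition 2.** Let $\Omega$ be a family of subsets of $[d]$ that is closed under taking subsets, with $k:=\max_{T\in\Omega}|T|\ge1$. Let $\mathcal Q(\Omega)$ be the class of self-masking distributions for which
$$\eta(x)=\sum_{T\in\Omega}g_T(x_T)\quad\text{for $\mu$-almost every }x,\tag{1}$$
with bounded Borel functions $g_T$.

We always take $\eta$ to be the right-hand side of (1). The main example is $\Omega_k:=\{T\subseteq[d]:|T|\le k\}$, and in all cases $|\Omega|\le(d+1)^k$. Let $\Omega^{(2)}$ and $\Omega^{(3)}$ be the families of unions of two and of three members of $\Omega$, and put
$$n_V:=|\{i:V\subseteq W_i\}|,\qquad N:=\min_{V\in\Omega^{(3)}}n_V.$$
If every feature is measured, then $N=n$, however rare complete cases may be.

**Theorem 1.** *(i) Suppose that $N\ge1$. If $Q,Q'\in\mathcal Q(\Omega)$ induce the same law of $D_n$, then $\eta=\eta'$ almost everywhere with respect to $\mu+\mu'$.*

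*(ii) There are constants $d_k$ and $c_k>0$ with the following property. Suppose that either*

*(a) $n_{A\cup T\cup\{j\}}=0$ for some pairwise disjoint nonempty sets $A,T,\{j\}\in\Omega$; or*

*(b) $\Omega=\Omega_k$, $d\ge d_k$, and $|W_i|<3k$ for every $i$.*

*Then two finitely supported distributions $Q_+,Q_-\in\mathcal Q(\Omega)$, with all $\pi_j\ge1/2$, induce the same law of $D_n$, and every classifier satisfies $\max_{\theta=\pm}\mathbb E_{Q_\theta}\mathcal E_{Q_\theta}(\hat C)\ge c_k$.*

In particular, for $d\ge3$, the additive model is identified if and only if every triple of features is measured together. For $\Omega_k$ with $d\ge d_k$, the number of features that must be measured together is exactly $3k$. If the $\pi_j$ were known to be constant, $2k$ would suffice, because the normal equations for (1) involve only sets in $\Omega^{(2)}$.

For rates of convergence we need some regularity. An *orthant* in $\mathbb R^S$ is a product of sets of the form $\mathbb R$, $[t,\infty)$ or $(t,\infty)$. We write $\|f\|_{\rm var}\le C$ if $f=\int \mathbb 1_B\,d\nu(B)$ for a signed measure $\nu$ on orthants with total variation at most $C$. Orthants are closed under intersection, so this norm is submultiplicative. It also dominates the supremum norm. On the line, $\|f\|_{\rm var}$ is at most $|f(-\infty)|$ plus the total variation of $f$.

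**Definition 3.** The masks are *regular* with constant $C_\pi\ge1$ if $\|1/\pi_j\|_{\rm var}\le C_\pi$ for all $j$.

Any monotone $\pi_j\ge c$ qualifies with $C_\pi=2/c$. No continuity or parametric form is assumed.

**Definition 4.** Fix $\beta>0$, $C_{\rm S}\ge1$ and $0<c_{\rm D}\le1\le C_{\rm D}$. The *density and smoothness conditions* are as follows. The measure $\mu$ is supported on $[0,1]^d$ and satisfies $\mu\ge c_{\rm D}\mathcal L_d$. For each $V\in\Omega^{(3)}$, the vector $X_V$ has a density bounded by $C_{\rm D}$. Each $g_T$ has $\beta$-Hölder norm at most $C_{\rm S}$ on $[0,1]^T$.

Here the Hölder norm bounds all derivatives of order at most $\lceil\beta\rceil-1$, and the $(\beta-\lceil\beta\rceil+1)$-Hölder constants of those of the top order. The density of $X$ need not be smooth.

**Definition 5.** The *margin condition* holds with $\alpha\ge0$ and $C_{\rm M}\ge1$ if $\mu(0<|\eta-1/2|\le t)\le C_{\rm M}t^\alpha$ for all $t>0$.

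Let $\mathcal Q_{\rm S}$ be the subclass of $\mathcal Q(\Omega)$ satisfying Definitions 3–5.

**Theorem 2.** *There are constants $C$ and $\kappa$, depending only on $k,\beta,\alpha,C_\pi,C_{\rm S},c_{\rm D},C_{\rm D},C_{\rm M}$, such that, if $N\ge2$, then*
$$\inf_{\hat C}\sup_{Q\in\mathcal Q_{\rm S}}\mathbb E_Q\mathcal E_Q(\hat C)\le C\,|\Omega|^\kappa\Bigl(\frac{\log N}{N}\Bigr)^{\frac{\beta(1+\alpha)}{2\beta+k}}.\tag{2}$$
*If $\alpha\beta\le1$ and $C_{\rm M}\ge C_0(k,\beta,\alpha)$, then the left-hand side is at least $c\,n^{-\beta(1+\alpha)/(2\beta+k)}$, where $c=c(k,\beta,\alpha)>0$.*

The lower bound is the complete-data rate in dimension $k$ (Audibert and Tsybakov, 2007). The new statement is (2). For fixed $d$, the two bounds agree up to a logarithmic factor whenever $N$ is of order $n$, and this can hold when no source measures more than $3k$ features. If all features are measured and $d$ grows, then polynomially many records suffice, whereas the first complete case may take exponentially many records to appear.

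We do not determine the best power of $|\Omega|$, or the rate when $N$ is much smaller than $n$. Unlike Sell, Berrett and Cannings (2024), we do not treat unbounded features or feature-specific smoothness in (2), and we take $\Omega$ as given. One may always use $\Omega=\Omega_k$.

## 3. The Self-masking Anova Moment classifiers

An *array* is a collection $a=(a_{T,J})_{J\subseteq T\in\Omega}$, where each $a_{T,J}$ is a bounded function of $x_T$. The entry $a_{T,\emptyset}$ is a candidate for $g_T$, and we write $\eta_a:=\sum_{T\in\Omega}a_{T,\emptyset}$. The entry $a_{T,J}$ is meant to compensate for the masking of the features in $J$.

For $S\in\Omega^{(2)}$ and a bounded function $\varphi$ of $x_S$, define
$$\Psi_S(\varphi;a):=\mathbb E\{YM_S\varphi(X_S)\}-\sum_{T\in\Omega}\mathbb E\{M_{S\cup T}\,\varphi(X_S)\,a_{T,T\setminus S}(X_T)\}.\tag{3}$$
Each variable inside an expectation can be computed from any record that measures the relevant set $S$ or $S\cup T$, and these sets belong to $\Omega^{(3)}$. Conditioning on $X$ gives
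$$\Psi_S(\varphi;a)=\int\pi_S\,\varphi\,R_S\,d\mu,\qquad R_S:=\eta-\sum_{T\in\Omega}\pi_{T\setminus S}\,a_{T,T\setminus S}.\tag{4}$$
Hence all these moments vanish at the array $a^\star_{T,J}:=g_T/\pi_J$. By Example 2, they may vanish at other arrays too. The next lemma shows that this ambiguity does not affect $\eta_a$.

**Lemma 3.** *For each $A\in\Omega$ there are integers $(\lambda_{A,F})_{F\in\Omega}$, with $\sum_F|\lambda_{A,F}|\le2^k|\Omega|$, such that*
$$\int\varphi\,(\eta-\eta_a)\,d\mu=\sum_{F\in\Omega}\lambda_{A,F}\,\Psi_{A\cup F}\bigl(\varphi/\pi_{A\cup F};\,a\bigr)\tag{5}$$
*for every self-masking $Q$, every array $a$ and every bounded function $\varphi$ of $x_A$.*

In the additive model, the reason is the identity
$$\eta-\eta_a=R_{\{j\}}+\sum_{l\ne j}\bigl(R_{\{j,l\}}-R_{\{j\}}\bigr).$$
Each difference replaces one compensating function by the candidate it represents.

The test functions in (5) contain the unknown $\pi$. We do not estimate it. Instead, we make the moments small for a class of test functions that covers every regular $\pi$. As in the Dantzig selector (Candès and Tao, 2007), we control the largest empirical moment. We call the resulting procedures *Self-masking Anova Moment (SAM)* classifiers.

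### 3.1. A distribution-free version

Let $\mathcal Q_{\rm B}$ be the subclass of $\mathcal Q(\Omega)$ that satisfies Definitions 3 and 5 and has $\sum_T\|g_T\|_{\rm var}\le C_{\rm B}$. The measure $\mu$ is arbitrary. For $\Omega=\Omega_k$, the condition on the $g_T$ covers every sum of depth-$k$ decision trees whose absolute leaf values sum to at most $2^{-k}C_{\rm B}$.

**Algorithm 1.**

1. Define $\hat\Psi_S$ by replacing each expectation in (3) with an average over $N$ records that measure the relevant set.
2. Let $\hat a$ minimise $\max_{S\in\Omega^{(2)}}\sup_B|\hat\Psi_S(\mathbb 1_B;a)|$, where $B$ ranges over orthants in $\mathbb R^S$, subject to $\sum_T\max_J\|a_{T,J}\|_{\rm var}\le C_{\rm B}C_\pi^k$.
3. Return $\hat\eta:=\eta_{\hat a}$ and $\hat C:=\mathbb 1_{\{\hat\eta\ge1/2\}}$.

Half-lines pick out at most $n+1$ subsets of the observed values of a feature. It is enough to keep one half-line for each subset, both in the tests and in the array. Step 2 is then a linear program of size $(n|\Omega|)^{O(k)}$.

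**Theorem 4.** *If $N\ge2$, then Algorithm 1 satisfies, uniformly over $Q\in\mathcal Q_{\rm B}$,*
$$\mathbb E_Q\int(\hat\eta-\eta)^2d\mu\le C\delta_N,\qquad \mathbb E_Q\mathcal E_Q(\hat C)\le C\delta_N^{\frac{1+\alpha}{2+\alpha}},\qquad\text{where }\ \delta_N:=|\Omega|\sqrt{\frac{\log(N|\Omega|)}{N}}$$
*and $C$ depends only on $k,C_\pi,C_{\rm B},\alpha,C_{\rm M}$.*

Complete-case analysis is valid whenever $M$ and $Y$ are independent given $X$. Theorem 4 does not extend that far, even if the mechanism and the feature distribution are both known. Write $\bar x:=d^{-1}\sum_jx_j$.

**Theorem 5.** *Let every $W_i=[d]$. There is a distribution $\mu$ on $\{x\in\{-1,1\}^d:|\bar x|\ge1/6\}$ with the following property. For $\theta=\pm1$, let $Q_\theta$ have feature distribution $\mu$ and regression function $(1+\theta\bar x)/2$. Given $(X,Y)$, let the masks be independent, with $\mathbb P(M_j=1\mid X,Y)$ equal to $1/2$ if $X_j=\operatorname{sign}\bar X$ and to $1$ otherwise. If $n\le e^{d/72}/10$, then every classifier satisfies $\max_\theta\mathbb E_{Q_\theta}\mathcal E_{Q_\theta}(\hat C)\ge1/24$.*

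### 3.2. A rate-optimal version

To exploit the margin condition fully, we estimate $\eta$ in the supremum norm. We do so by solving the moment problem on thinner and thinner slices of the cube, holding fixed the components already estimated well there. Local refitting from a pilot estimate is familiar from additive models (Horowitz and Mammen, 2004), and Sell, Berrett and Cannings (2024) also proceed recursively over subsets.

Put $N_0:=\lfloor N/\{(k+1)|\Omega|^3\}\rfloor$. If $N_0<3$, return any classifier. Otherwise, for each $V\in\Omega^{(3)}$ and each *stage* $s\in\{0,\dots,k\}$, reserve $N_0$ records that measure $V$. These groups can be chosen disjoint, one after another, since at most $N$ records are used in total.

Let $m:=\lceil(N_0/\log N_0)^{1/(2\beta+k)}\rceil$, and partition each $[0,1]^T$ into cubes of side $1/m$. Let $\mathcal P_T$ consist of the functions that are polynomials on each cube, of degree less than $\beta$ in each variable.

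For $U\in\Omega$, a *$U$-slice* is a set $\Lambda=\{x\in[0,1]^d:x_U\in I\}$, where $I$ is one of the cubes in $[0,1]^U$. Its volume is $|\Lambda|=m^{-|U|}$, and we write $\|f\|_\Lambda^2:=|\Lambda|^{-1}\int_\Lambda f^2\,d\mathcal L_d$. A *grid orthant* is a product of half-lines $[t,\infty)$ with $t\in N_0^{-2}\mathbb Z\cap[0,1]$. Finally, let $b:=C_1|\Omega|$, with $C_1=C_1(k,\beta,C_{\rm S})$ as in (8) below.

**Algorithm 2.** For $s=0,\dots,k$, each $U\in\Omega$ with $|U|=s$, and each $U$-slice $\Lambda$, do the following.

1. If $T\supseteq U$, let $H_T$ consist of the functions in $\mathcal P_T$ that vanish off $\Lambda$ and integrate to zero in each variable of $T\setminus U$. If $T\not\supseteq U$, let $H_T$ be the span of the earlier estimate $\hat g_{T|T\cap U}$.
2. Call an array *admissible* if:
   - $a_{T,\emptyset}\in H_T$ and $\|a_{T,\emptyset}\|_\infty\le b$ for $T\supseteq U$;
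   - $a_{T,\emptyset}=\hat g_{T|T\cap U}$ for $T\not\supseteq U$;
   - for $J\ne\emptyset$, $a_{T,J}=\sum_B\mathbb 1_B\gamma_B$, where $B$ ranges over grid orthants in $\mathbb R^J$, each $\gamma_B\in H_T$, and $\sum_B\|\gamma_B\|_\infty\le bC_\pi^k$.
3. Form $\hat\Psi$ from the records of stage $s$, and let $\hat a$ be an admissible minimiser of
$$\hat G(a):=|\Lambda|^{-1}\sup|\hat\Psi_{A\cup F}(\varphi\mathbb 1_B;a)|.$$
The supremum is over $A,F\in\Omega$ with $A\supseteq U$, functions $\varphi\in H_A$ with $\|\varphi\|_\Lambda\le1$, and grid orthants $B$ in $\mathbb R^{A\cup F}$.
4. For $T\supseteq U$, set $\hat g_{T|U}:=\hat a_{T,\emptyset}$ on $\Lambda$.

Return $\hat\eta:=\sum_{T\in\Omega}\hat g_{T|T}$ and $\hat C:=\mathbb 1_{\{\hat\eta\ge1/2\}}$.

Step 3 is a finite-dimensional convex program. This classifier attains (2), and does not use $\alpha$, $C_{\rm M}$, $c_{\rm D}$ or $C_{\rm D}$.

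## 4. Proofs

### 4.1. Constructions for Theorem 1(ii)

Both constructions have some masked features $Z$, and some *blocks* of features that are never masked. Block $l$ consists of signs that are uniform subject to having product $\xi_l$. This is the usual parity device: a proper subset of a block is uniform and independent of $Z$, $\xi$, $Y$ and the other blocks. Unused features are set to zero, and finite-valued features are encoded as real numbers.

For $\theta=\pm$ we shall define feature distributions with a common finite support, and scores $r_\theta$ of the form (1) that differ at some support point $x_0$. Choose $t$ strictly between $r_+(x_0)$ and $r_-(x_0)$, and put $\eta_\theta:=1/2+(r_\theta-t)/C$, with $C$ large enough that both take values in $[0,1]$. The Bayes classifiers then disagree at an atom of both laws, where neither $\eta_\theta$ equals $1/2$. So the risk bound follows once the data laws agree.

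By inclusion–exclusion, the law of record $i$ is determined by the moments $\mathbb E\{M_S\varphi(X_S)Y^e\}$, for $S\subseteq W_i$ and $e\in\{0,1\}$. Let $J$ index the masked features in $S$. We shall arrange that $\mathbb P_\theta(Z_J=z,M_J=1)$ does not depend on $\theta$. It then suffices to show that
$$\mathbb E_\theta\Bigl(r_\theta^{\,e}\prod_{l\in\mathcal B}\xi_l\Bigm|Z_J\Bigr)\ \text{ does not depend on }\theta,\tag{6}$$
for $e\in\{0,1\}$ and each collection $\mathcal B$ of blocks contained in $S$.

**Case (a).** The blocks are $A$ and $T$. The masked feature $Z=X_j\in\{-1,0,1\}$ has a symmetric law. The parameters are:

| $\theta$ | $\mathbb P(Z\ne0)$ | $\pi_j(0)$ | $\pi_j(\pm1)$ | $\rho_\theta$ | $c_\theta$ |
|---|---|---|---|---|---|
| $+$ | $1/3$ | $1/2$ | $1$ | $0$ | $5$ |
| $-$ | $2/3$ | $1$ | $1/2$ | $-1/6$ | $6$ |

In both models, $\mathbb P(Z=z,M_j=1)$ is $1/3$ at $z=0$ and $1/6$ at $z=\pm1$. Given $Z$, let $(\xi_1,\xi_2)$ have the positive mass function
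$$\tfrac14\bigl\{1+\tfrac12Z(\xi_1+\xi_2)+(\tfrac12Z^2+\rho_\theta)\xi_1\xi_2\bigr\},$$
and put $r_\theta:=c_\theta(\xi_1+\xi_2-Z)$. Under either model,
$$\mathbb E(\xi_l\mid Z)=Z/2,\qquad\mathbb E(r_\theta\mid Z)=0,\qquad\mathbb E(r_\theta\xi_l\mid Z)=c_\theta(1+\rho_\theta)=5.$$
Since $\mathbb EZ=0$, this proves (6) when $|\mathcal B|\le1$. If $|\mathcal B|=2$, then $j\notin S$. In that case $\mathbb E(\xi_1\xi_2)=1/6$ under both models, and $\mathbb E(r_\theta\xi_1\xi_2)=0$ by symmetry. The scores differ when $\xi_1=\xi_2=Z=1$.

**Case (b).** Let $p$ be a large integer, and let $T,T'$ range over the $k$-subsets of $[p]$. For $j\in[p]$, the feature $Z_j=(u_j,(\omega_{j,T})_{T\ni j})$ is a vector of signs. All these signs are independent, the $\omega_{j,T}$ are uniform, and $\mathbb P_\theta(u_j=\theta)=2/3$. Let $\pi_j=1/2$ if $u_j=\theta$, and $\pi_j=1$ otherwise. Then $\mathbb P_\theta(Z_J=z,M_J=1)$ does not depend on $\theta$.

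Define
$$\sigma_T:=\prod_{j\in T}\omega_{j,T},\qquad f_T^\theta:=\prod_{j\in T}\bigl(\tfrac13-\theta u_j\bigr),\qquad\Phi:=\sum_T(f_T^++f_T^-).$$
Let $\bar u$ be the mean of the $u_j$. Comparing sampling with and without replacement gives
$$\binom pk^{-1}\Phi=(\tfrac13-\bar u)^k+(\tfrac13+\bar u)^k+O_k(1/p)\ge2\cdot3^{-k}-O_k(1/p),$$
since the odd powers of $\bar u$ cancel. Fix $p$ so large that $\Phi\ge2$ for every $u$. Put
$$h_T:=\bigl\{4(\tfrac43)^k-f_T^+-2f_T^-\bigr\}^{1/2},\qquad y_T:=-\frac{2(f_T^++f_T^-)}{h_T},$$
$$h:=\sum_T\sigma_Th_T,\qquad y:=\sum_T\sigma_Ty_T,\qquad(c_+,v_+):=(1,2\Phi),\qquad(c_-,v_-):=(2,\Phi).$$

Take $L$ blocks of size $k$, and let $\Xi:=\sum_{l\le L}\xi_l$. Given $Z$, let $\Xi$ have mean $h$, variance $v_\theta$ and full support $\{-L,-L+2,\dots,L\}$. Such a law exists for large $L$. Indeed, among laws with mean $h$, the one on adjacent support points has variance at most $1$, the one on $\pm L$ has variance $L^2-h^2$, and we may mix these with a little of one that has full support. Choose the law as a function of $(h,v_\theta)$, in such a way that changing the sign of $h$ reflects it. Given $(Z,\Xi)$, let $\xi$ be uniform subject to its sum.

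We have used $d_k:=p+kL$ features. The scores
$$r_\theta:=c_\theta(\Xi-h)+y$$
are sums of functions of $k$ features, and they differ wherever $\Xi\ne h$.

Given $(Z,\Xi)$, the means of $\xi_l$ and $\xi_l\xi_{l'}$ are $\Xi/L$ and $(\Xi^2-L)/\{L(L-1)\}$. Since $|S|<3k$, either $|\mathcal B|\le1$, or $|\mathcal B|=2$ and $|J|<k$.

Suppose first that $|\mathcal B|\le1$. Since $c_\theta v_\theta=2\Phi=-\sum_Ty_Th_T$,
$$\mathbb E_\theta(\Xi\mid Z)=h,\qquad\mathbb E_\theta(r_\theta\mid Z)=y,\qquad\mathbb E_\theta(r_\theta\Xi\mid Z)=c_\theta v_\theta+yh=\sum_{T\ne T'}\sigma_T\sigma_{T'}y_Th_{T'}.$$
Each summand on the right-hand sides is free of $\theta$. It is either a function of $Z_J$, or contains exactly once a uniform sign $\omega_{j,T}$ with $j\notin J$. Its conditional mean given $Z_J$ is accordingly itself or zero, under both models. This proves (6).

Now suppose that $|J|<k$. We have
$$\mathbb E_\theta(\Xi^2\mid Z)=h^2+v_\theta=4\bigl(\tfrac43\bigr)^k\binom pk+\theta\sum_Tf_T^\theta+\sum_{T\ne T'}\sigma_T\sigma_{T'}h_Th_{T'}.$$
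Every $T$ has an element outside $J$, and each factor of $f_T^\theta$ has mean zero under $\theta$. Hence only the constant survives conditioning on $Z_J$. Finally, $\mathbb E_\theta(r_\theta\Xi^2\mid Z)$ changes sign when all the $\sigma_T$ do, and the $\sigma_T$ are independent uniform signs given $(Z_J,u)$. Thus $\mathbb E_\theta(r_\theta\Xi^2\mid Z_J)=0$, and (6) holds for $|\mathcal B|=2$. ∎

### 4.2. Proofs of Theorem 5 and the lower bound in Theorem 2

*Proof of Theorem 5.* For $u=\pm1$, let $\nu_u$ be the law of $d$ independent signs, each equal to $u$ with probability $2/3$. Define
$$\mu(x):=\frac1{z}\sum_{u=\pm1}\frac{\nu_u(x)\,\mathbb 1_{\{u\bar x\ge1/6\}}}{|\bar x|},$$
where $z$ is the normalising constant and $0/0:=0$. Markov's inequality applied to $1-u\bar x$ gives $\nu_u(u\bar x\ge1/6)\ge1/5$, so $z\ge2/5$. Hoeffding's inequality gives $\nu_u(u\bar x<1/6)\le e^{-d/72}$.

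Let $\mathsf K_u$ be the Markov kernel that independently hides each coordinate equal to $u$ with probability $1/2$. Under $\mathsf K_u\nu_u$, the coordinates are independent and uniform on $\{-1,1,\text{missing}\}$. Hence $\mathsf K_+\nu_+=\mathsf K_-\nu_-$. On $\{Y=1\}$, the laws of one record under $Q_+$ and $Q_-$ therefore differ by
$$z^{-1}\sum_uu\,\mathsf K_u\bigl(\nu_u\mathbb 1_{\{u\bar x\ge1/6\}}\bigr)=-z^{-1}\sum_uu\,\mathsf K_u\bigl(\nu_u\mathbb 1_{\{u\bar x<1/6\}}\bigr),$$
and on $\{Y=0\}$ they differ by its negative. The total variation distance is at most $5e^{-d/72}$ for one record, and so at most $1/2$ for $D_n$.

The two Bayes classifiers disagree everywhere, and $|2\eta-1|\ge1/6$. Thus $\mathcal E_{Q_+}(\hat C)+\mathcal E_{Q_-}(\hat C)\ge1/6$ for every data set, and the two expected excess risks sum to at least $1/12$. ∎

*Proof of the lower bound in Theorem 2.* This is the standard hypercube argument of Audibert and Tsybakov (2007). Take $\mu=\mathcal L_d$, $\pi_j\equiv1$, and $T\in\Omega$ with $|T|=k$. Let $q:=\lceil n^{1/(2\beta+k)}\rceil$, and choose $\lceil q^{k-\alpha\beta}\rceil$ cubes from the partition of $[0,1]^T$ into cubes of side $1/q$. Call their centres $z_l$. For signs $\sigma_l$, put
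$$\eta_\sigma(x):=\tfrac12+\rho q^{-\beta}\sum_l\sigma_l\bigl(1-4q^2\|x_T-z_l\|^2\bigr)_+^\beta.$$
For small $\rho=\rho(k,\beta)\le1/4$, Definition 4 holds.

The set $\{z:0<(1-4\|z\|^2)_+^\beta\le t\}$ has volume at most $C(t\wedge1)^{1/\beta}\le Ct^\alpha$. Therefore $\mu(0<|\eta_\sigma-1/2|\le t)\le2C\rho^{-\alpha}t^\alpha$, which is the margin condition when $C_{\rm M}\ge 2C\rho^{-\alpha}$.

Changing one sign changes the law of $n$ complete records by at most $Cn\rho^2q^{-2\beta-k}\le1/2$ in Kullback–Leibler divergence, after decreasing $\rho$ if necessary. Take the signs to be uniform. By Pinsker's inequality, any classifier disagrees with the Bayes classifier at each point of each bump with probability at least $1/4$. Integrating over the bumps gives an average excess risk of at least $c\,q^{k-\alpha\beta}q^{-k-\beta}$, as required. ∎

### 4.3. Proofs of Lemma 3 and Theorem 1(i)

*Proof of Lemma 3.* Define $R_S$ by (4) for every $S\subseteq[d]$, so that $R_{[d]}=\eta-\eta_a$. We claim that
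$$R_{[d]}=\sum_{F'\in\Omega:\,F'\cap A=\emptyset}\ \sum_{F\subseteq F'}(-1)^{|F'\setminus F|}R_{A\cup F}.\tag{7}$$
Fix $x$. The map $S\mapsto R_S(x)$ is a sum of terms $f(S)$, each of which depends on $S$ only through $S\cap T$ for some $T\in\Omega$. By linearity, it suffices to check (7) for one such term.

If $F'$ has an element outside $T$, the inner sum vanishes, as we see by pairing the sets $F$ with and without that element. The remaining sets $F'$ are exactly the subsets of $T\setminus A$, since $\Omega$ is closed under taking subsets. By Möbius inversion, their inner sums add up to $f(A\cup T)=f([d])$. This proves (7).

Let $\lambda_{A,F}$ be the total coefficient of $R_{A\cup F}$ in (7), and set it to zero if $F$ meets $A$. There are at most $2^k|\Omega|$ terms in (7), which gives the bound on the coefficients. Multiply (7) by $\varphi$, integrate against $\mu$, and apply (4). ∎

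*Proof of Theorem 1(i).* Let $a_{T,J}:=g'_T/\pi'_J$ be the true array for $Q'$. Under $Q'$, we have $\Psi_S(\varphi;a)=0$ for every $S\in\Omega^{(2)}$ and every bounded $\varphi$. Since $N\ge1$, these moments are determined by the law of $D_n$, so they also vanish under $Q$.

Apply Lemma 3 under $Q$ with $\varphi=g_A-g_A'$, and sum over $A\in\Omega$. This gives $\int(\eta-\eta')^2d\mu=0$. Now exchange $Q$ and $Q'$. ∎

### 4.4. Proof of Theorem 4

Put $\Gamma:=C_{\rm B}C_\pi^k$. Let $\delta$ be the largest difference between the empirical and population means of $Y^eM_V\mathbb 1_B(X_V)$, over $e\in\{0,1\}$, $V\in\Omega^{(3)}$ and orthants $B$ in $\mathbb R^V$. Orthants pick out at most $(N+1)^{3k}$ subsets of $N$ points. The Vapnik–Chervonenkis inequality (Devroye, Györfi and Lugosi, 1996, Theorem 12.5) and a union bound give
$$\mathbb P(\delta>t)\le16|\Omega|^3(N+1)^{3k}e^{-Nt^2/32},$$
so $\mathbb E\delta\le C\{\log(N|\Omega|)/N\}^{1/2}$.

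For any array obeying the constraint in Algorithm 1, integrating over its representing measures gives
$$|\hat\Psi_S(\mathbb 1_B;a)-\Psi_S(\mathbb 1_B;a)|\le(1+\Gamma)\delta.$$
The array $a^\star$ obeys the constraint and has zero population moments. Hence $|\Psi_S(\mathbb 1_B;\hat a)|\le2(1+\Gamma)\delta$ for every $S$ and $B$. It follows that $|\Psi_S(\varphi;\hat a)|\le2(1+\Gamma)\delta\|\varphi\|_{\rm var}$.

Apply Lemma 3 with $\varphi_A:=g_A-\hat a_{A,\emptyset}$. We have $\sum_A\|\varphi_A\|_{\rm var}\le2\Gamma$ and $\|\varphi_A/\pi_{A\cup F}\|_{\rm var}\le C_\pi^{2k}\|\varphi_A\|_{\rm var}$. Therefore
$$\int(\eta-\hat\eta)^2d\mu=\sum_{A\in\Omega}\int\varphi_A(\eta-\hat\eta)\,d\mu\le2^{k+2}\,\Gamma(1+\Gamma)\,C_\pi^{2k}\,|\Omega|\,\delta.$$
This proves the first bound.

Wherever $\hat C\ne C^{\rm Bayes}$, we have $|\eta-1/2|\le|\hat\eta-\eta|$. Splitting according to whether $|\eta-1/2|\le t$ gives
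$$\mathcal E_Q(\hat C)\le2C_{\rm M}t^{1+\alpha}+\frac2t\int(\hat\eta-\eta)^2d\mu.$$
Take expectations and choose $t=\delta_N^{1/(2+\alpha)}$. ∎

### 4.5. Proof of the upper bound in Theorem 2

In this subsection, $C$ denotes a constant depending only on the parameters listed in Theorem 2, and $K$ denotes a quantity of the form $C|\Omega|^C$. Both may change from line to line.

If $N_0<3$, then $N\le K$ and (2) is trivial. Otherwise put $\varepsilon:=(\log N_0/N_0)^{\beta/(2\beta+k)}$, so that
$$m^{-\beta}\le\varepsilon,\qquad m^k\log N_0/N_0\le C\varepsilon^2,\qquad N_0^{-1/2}\le\varepsilon\le1.$$

**Approximations.** Replace the $g_T$ by the anova components of $\eta$ with respect to $\mathcal L_d$. These vanish for $T\notin\Omega$ and integrate to zero in each of their variables. Each is a signed sum of at most $2^k|\Omega|$ partial averages of the original functions, so has Hölder norm at most $2^k|\Omega|C_{\rm S}$.

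Let $\bar g_T$ be the Lebesgue $L^2$-projection of $g_T$ onto $\mathcal P_T$. This projection is a tensor product of univariate projections that preserve integrals, so $\bar g_T$ also integrates to zero in each variable. It acts cube by cube, is bounded in the supremum norm, and reproduces Taylor polynomials of degree less than $\beta$. Hence, for a suitable $C_1$,
$$\|\bar g_T\|_\infty\le C_1|\Omega|=b,\qquad\|\bar g_T-g_T\|_\infty\le K\varepsilon.\tag{8}$$

Put $w_j:=1/\pi_j$. In its representation, move each endpoint in $[0,1]$ down to the grid, move negative endpoints to $0$, and discard half-lines whose endpoint exceeds $1$. The resulting function $w_j^\circ$ satisfies $\int_0^1|w_j-w_j^\circ|\le C_\pi N_0^{-2}$. Each product $w_J^\circ$ is a combination of indicators of grid orthants, with absolute coefficients summing to at most $C_\pi^{|J|}$. All these functions are bounded, so for $|J|\le2k$ and every slice $\Lambda$,
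$$\|w_J-w_J^\circ\|_\Lambda\le C(m^kN_0^{-2})^{1/2}\le C\varepsilon.\tag{9}$$

We shall also use the following consequence of Definition 4 and the Cauchy–Schwarz inequality. If $\Lambda$ is a $U$-slice, and $f,f'$ are functions of $x_V$ with $U\subseteq V\in\Omega^{(3)}$, then
$$|\Lambda|^{-1}\int_\Lambda|ff'|\,d\mu\le C_{\rm D}\|f\|_\Lambda\|f'\|_\Lambda.\tag{10}$$

Define $G$ in the same way as $\hat G$, with $\Psi$ in place of $\hat\Psi$.

**Lemma 6.** *With probability at least $1-N_0^{-(1+\alpha)}$, we have $|\hat G(a)-G(a)|\le K\varepsilon$ for every slice and every admissible array $a$.*

*Proof.* We use the matrix Bernstein inequality (Tropp, 2012, Theorem 1.6). Let $\mathsf Z_i$ be independent, centred $d_1\times d_2$ matrices with $\|\mathsf Z_i\|\le R$, and let $v$ bound the norms of both $\sum_i\mathbb E\mathsf Z_i\mathsf Z_i^\top$ and $\sum_i\mathbb E\mathsf Z_i^\top\mathsf Z_i$. Then
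$$\mathbb P\Bigl(\Bigl\|\sum_i\mathsf Z_i\Bigr\|\ge t\Bigr)\le(d_1+d_2)\exp\Bigl(-\frac{t^2/2}{v+Rt/3}\Bigr).$$

Fix a $U$-slice $\Lambda$ and condition on the records of earlier stages, so that the spaces $H_T$ are fixed. For $A\supseteq U$, let $\psi_A$ be the vector of functions in a $\|\cdot\|_\Lambda$-orthonormal basis of $H_A$. Equivalence of norms on polynomials gives $\|f\|_\infty^2\le Cm^k|\Lambda|\,\|f\|_\Lambda^2$ for $f\in H_A$. Thus $\|\psi_A(x)\|^2\le Cm^k|\Lambda|$.

Let $\chi$ be one of the following: the label $Y$; the vector $\psi_T(X)$ for some $T\supseteq U$; or, for some $T\not\supseteq U$, a generator of $H_T$ with supremum norm one, evaluated at $X$. Zero spaces can be ignored. In each case,
$$\|\chi\|^2\le Cm^k|\Lambda|,\qquad\|\mathbb E\{\mathbb 1_\Lambda(X)\chi\chi^\top\}\|\le C_{\rm D}|\Lambda|.$$
For $V\in\Omega^{(3)}$ containing the variables involved, and a grid orthant $B$ in $\mathbb R^V$, consider
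$$\mathsf Z:=|\Lambda|^{-1}M_V\mathbb 1_B(X_V)\,\psi_A(X)\,\chi^\top.$$
The preceding bounds show that $\|\mathsf Z\|$, $\|\mathbb E\mathsf Z\mathsf Z^\top\|$ and $\|\mathbb E\mathsf Z^\top\mathsf Z\|$ are all at most $Cm^k$.

The number of these matrices over all slices, and their dimensions, are at most $(|\Omega|N_0)^C$. Put $\ell:=C\log(|\Omega|N_0)$. By a union bound at each stage, with the stated probability every empirical mean of such a matrix is within
$$C\bigl\{(m^k\ell/N_0)^{1/2}+m^k\ell/N_0\bigr\}\le K\varepsilon$$
of its expectation in operator norm.

Grid orthants are closed under intersection. So each $|\Lambda|^{-1}(\hat\Psi_{A\cup F}-\Psi_{A\cup F})(\varphi\mathbb 1_B;a)$ is a sum of bilinear forms in these matrix errors. The coefficient vector of $\varphi$ has norm at most one, and that of any $\gamma\in H_T$ has norm at most $\|\gamma\|_\infty$. By admissibility, the sum is at most $(1+|\Omega|bC_\pi^k)K\varepsilon$ in absolute value. ∎

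**The induction.** On the event of Lemma 6, we show by induction on $|U|$ that
$$\|\hat g_{T|U}-g_T\|_\Lambda\le K\varepsilon\qquad\text{for every $U$-slice $\Lambda$ and every }T\in\Omega\text{ with }T\supseteq U.\tag{11}$$
There are only $k+1$ stages, so $K$ keeps its stated form.

Fix a $U$-slice $\Lambda$. Put $\gamma_T:=\bar g_T\mathbb 1_\Lambda$ if $T\supseteq U$, and $\gamma_T:=\hat g_{T|T\cap U}$ otherwise. The second case does not arise when $U=\emptyset$. Then $\gamma_T\in H_T$, $\|\gamma_T\|_\infty\le b$, and
$$\|g_T-\gamma_T\|_\Lambda\le K\varepsilon\qquad\text{for all }T\in\Omega.\tag{12}$$
For $T\supseteq U$, this is (8). Otherwise it is the induction hypothesis, because a function of $x_T$ has the same norm on $\Lambda$ as on the $(T\cap U)$-slice containing $\Lambda$.

*Step 1: the fitted moments are small.* The array $a^\circ_{T,J}:=\gamma_Tw_J^\circ$ is admissible. Its residual in (4) is
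$$R_S=\sum_{T\in\Omega}\bigl\{(g_T-\gamma_T)+\gamma_T\,\pi_{T\setminus S}\,(w_{T\setminus S}-w^\circ_{T\setminus S})\bigr\}.$$
By (9) and (12), each summand has $\|\cdot\|_\Lambda$-norm at most $K\varepsilon$. Applying (10) term by term, with $V=S\cup T$, gives $G(a^\circ)\le K\varepsilon$. Since $\hat a$ minimises $\hat G$, Lemma 6 yields $G(\hat a)\le K\varepsilon$.

*Step 2: removing the masks.* Let $A\supseteq U$, $\varphi\in H_A$, $F\in\Omega$ and $S=A\cup F$. Expanding $w_S^\circ$ in grid orthants gives
$$|\Lambda|^{-1}|\Psi_S(\varphi w_S^\circ;\hat a)|\le C_\pi^{2k}G(\hat a)\|\varphi\|_\Lambda.$$
The residuals of $\hat a$ are bounded by $K$. So, by (4), (9) and (10), replacing $w_S^\circ$ by $w_S=1/\pi_S$ changes the left-hand side by at most $K\varepsilon\|\varphi\|_\Lambda$. Lemma 3 now gives
$$|\Lambda|^{-1}\Bigl|\int\varphi\,(\eta-\eta_{\hat a})\,d\mu\Bigr|\le K\varepsilon\|\varphi\|_\Lambda.\tag{13}$$

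*Step 3: recovering the components.* For $A\supseteq U$, let $\Delta_A:=\gamma_A-\hat a_{A,\emptyset}\in H_A$, and let $\Delta:=\sum_{A\supseteq U}\Delta_A$. Two distinct sets $A,A'\supseteq U$ differ in a variable outside $U$, and integrating over that variable shows that $\Delta_A$ and $\Delta_{A'}$ are orthogonal under $\mathcal L_d$. Hence $\|\Delta\|_\Lambda^2=\sum_A\|\Delta_A\|_\Lambda^2$. Also,
$$\Delta=(\eta-\eta_{\hat a})-\sum_{T\in\Omega}(g_T-\gamma_T).$$
Multiply this identity by each $\Delta_A$, and use (13), (10) and (12). Since $\mu\ge c_{\rm D}\mathcal L_d$,
$$c_{\rm D}\|\Delta\|_\Lambda^2\le|\Lambda|^{-1}\sum_{A\supseteq U}\int\Delta_A\Delta\,d\mu\le K\varepsilon\sum_{A\supseteq U}\|\Delta_A\|_\Lambda\le K\varepsilon\|\Delta\|_\Lambda.$$
Thus $\|\Delta_A\|_\Lambda\le K\varepsilon$ for each $A\supseteq U$. Together with (8), this proves (11).

**Conclusion.** Take $U=T$ in (11). On each cube of $[0,1]^T$, the function $\hat g_{T|T}-\bar g_T$ is a polynomial whose normalised $L^2$-norm is at most $K\varepsilon$. Its supremum norm is therefore at most $K\varepsilon$. By (8), $\|\hat\eta-\eta\|_\infty\le K\varepsilon$ on the event of Lemma 6.

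On that event, $\hat C$ differs from $C^{\rm Bayes}$ only where $|\eta-1/2|\le K\varepsilon$. The margin condition gives
$$\mathbb E_Q\mathcal E_Q(\hat C)\le2C_{\rm M}(K\varepsilon)^{1+\alpha}+N_0^{-(1+\alpha)}\le K\varepsilon^{1+\alpha}.$$
Since $N/K\le N_0\le N$, this proves (2). ∎
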